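\documentclass[10pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}
\newcommand{\Lie}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\title{\textbf{A short proof of the second variation formula for\\ non-K\"ahler Calabi--Yau metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pluriclosed steady solitons are critical points of the generalized Einstein--Hilbert functional. K.-H.~Lee computed the second variation at such a soliton along variations built from a 2-form and an infinitesimal complex structure, and showed that it is non-positive at Bismut--Hermitian--Einstein metrics. We give a short proof of this theorem by differentiating one pointwise identity which holds on every Hermitian manifold. We also show that the restriction on the variation cannot be dropped: there is a Bismut--Hermitian--Einstein metric on $S^3\times S^3$ with a direction of positive second variation.
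\end{abstract}

\section{Introduction}

Ricci-flat K\"ahler metrics have a natural counterpart in pluriclosed geometry. Let $(M,g,J)$ be a compact connected Hermitian manifold with fundamental form $\omega=g(J\cdot,\cdot)$ and Lee form $\theta$, and put $H=-d^c\omega$. The metric is \emph{pluriclosed} if $dH=0$. It is \emph{Bismut--Hermitian--Einstein} if, in addition, the Ricci form $\rho_B$ of the Bismut connection $\nabla^B=\nabla+\frac12g^{-1}H$ vanishes.

These metrics solve a variational problem. For a fixed closed 3-form $H_0$, a metric $g$ and a 2-form $b$, set $H=H_0+db$ and, following \cite{OSW},
\begin{align*}
\lambda(g,b)=\inf\Big\{\int_M\Big(R-\frac1{12}|H|^2+|\nabla f|^2\Big)e^{-f}dV_g\ \Big|\ \int_Me^{-f}dV_g=1\Big\}.
\end{align*}
The critical points of $\lambda$ are the steady generalized Ricci solitons,
\begin{align}
\Rc-\frac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\nabla f}H=0. \label{soliton}
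\end{align}
A pluriclosed metric which satisfies (\ref{soliton}) with $H=-d^c\omega$ is a \emph{pluriclosed steady soliton}. Every compact Bismut--Hermitian--Einstein metric is one (\cite{GJS} Proposition 2.6).

In the K\"ahler case, stability under deformations of the complex structure was studied by Koiso \cite{Ko}, Tian and Zhu \cite{TZ}, and Hall and Murphy \cite{HM}. Lee \cite{Lee} treated the pluriclosed case. A variation of $(g,b)$ is recorded by the 2-tensor $\gamma=\dot g-\dot b$, and we write $\lambda''(\gamma)$ for the second variation. By gauge invariance one may take $\gamma\in\ker\overline{\divg}_f$ (see (\ref{uv})). Lee's formula is expressed through a decomposition
\begin{align}
\gamma(X,Y)=\xi(X,JY)+\eta(X,Y). \label{dec}
\end{align}
Here $\xi$ is a 2-form, and $\eta$ is an anti-Hermitian symmetric 2-tensor with $\divg_f\eta=0$ such that
\begin{align}
(\nabla^B_X\eta)(Y,Z)-(\nabla^B_Y\eta)(X,Z)=H(\eta X,Y,Z)+H(X,\eta Y,Z)-H(X,Y,\eta Z) \label{int}
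\end{align}
for all $X,Y,Z\in T^{1,0}M$. Condition (\ref{int}) says that $\eta$ is an infinitesimal complex structure (Lemma \ref{local}). The further condition $(d^B_f)^*\xi=0$ listed in \cite{Lee} need not be assumed. Our purpose is to give a short proof of the following result.

\begin{theorem}[\cite{Lee} Theorem 1.2]\label{main}
Suppose that $(M,g,H,J,f)$ is a compact pluriclosed steady soliton and that $\gamma\in\ker\overline{\divg}_f$ is decomposed as in (\ref{dec}). Put $V=\frac12(\theta^\sharp-\nabla f)$, $h=\eta(\cdot,J\cdot)$ and
\begin{align*}
C(X,Y,Z)=H(hX,Y,Z)+H(X,hY,Z)+H(X,Y,hZ).
\end{align*}
Then
\begin{align}
\lambda''(\gamma)=-2\|d_f^*\xi\|_f^2-\frac16\|d\xi-C\|_f^2+\int_M|\eta|_{\mathbb C}^2\Big(-\frac12S_B+\Lie_Vf\Big)e^{-f}dV_g, \label{formula}
\end{align}
where $S_B$ is the Bismut scalar curvature and $|\eta|^2_{\mathbb C}=\sum|\eta_{\alpha\beta}|^2$ in a unitary frame. If $g$ is Bismut--Hermitian--Einstein, then
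\begin{align*}
\lambda''(\gamma)=-2\|d_f^*\xi\|_f^2-\frac16\|d\xi-C\|_f^2\leq0.
\end{align*}
\end{theorem}

The only earlier proof we know is the one in \cite{Lee}. It expands the stability operator on $\xi$, on $\eta$ and on the cross term. It uses special complex coordinates, the holomorphy of $V$, a Weitzenb\"ock formula for the Bismut Hodge Laplacian, and a chain of integral identities for torsion and curvature.

None of these is needed here. We first replace $\gamma$ by $\gamma(\cdot,J\cdot)=h-\xi$, which accounts for the term $-2\|d_f^*\xi\|_f^2$. The tensor $h$ is tangent to a deformation of $(g,J)$ which fixes $\omega$, and $C$ turns out to be the derivative of the torsion along it. The rest of (\ref{formula}) then comes from differentiating the fact that $\Rc-\frac14(d^c\omega)^2+\frac12\Lie_{\theta^\sharp}g$ is $J$-invariant on every Hermitian manifold.

Like \cite{Lee}, we start from the general second variation formula of \cite{Lee1}, which involves no complex structure. The compatibility of the stability operator with $J$ is already used in \cite{Lee,Lee2}. The $J$-invariance just mentioned is contained in the work of Ivanov and Papadopoulos \cite{IP}, and we include its proof. Differentiating the $J$-invariance of the Ricci tensor is a familiar idea in K\"ahler deformation theory. A K\"ahler counterpart of the last term in (\ref{formula}) is derived from a Weitzenb\"ock formula in \cite{LT}.

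The scope of the theorem needs a comment. Proposition 1.1 of \cite{Lee} asserts that every $\gamma\in\ker\overline{\divg}_f$ has a decomposition (\ref{dec}), and linear stability in all directions is inferred from this. However, (\ref{dec}) forces the symmetric part of $\gamma(\cdot,J\cdot)$ to be anti-Hermitian, which fails for $\gamma=\omega$ on a flat torus. The decomposition must therefore be read as a hypothesis, and Theorem \ref{main} covers every $\gamma$ for which the right side of (\ref{formula}) is defined. Without this hypothesis, even the inequality is false.

\begin{proposition}\label{unstable}
There is a Bismut--Hermitian--Einstein structure on $S^3\times S^3$ and a tensor $\gamma\in\ker\overline{\divg}_f$ with $\lambda''(\gamma)>0$.
\end{proposition}

Section 2 fixes the conventions and recalls the background. Theorem \ref{main} is proved in Sections 3.1--3.4. Section 3.5, which is independent of that proof, establishes Proposition \ref{unstable}.

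\section{Background on non-K\"ahler geometry}

\subsection{Notation}

Latin indices refer to a real orthonormal frame $\{e_i\}$, and a dot denotes $\frac{d}{dt}|_{t=0}$. We use the following conventions.
\begin{itemize}
\item For any metric connection, $R(X,Y,Z,W)=g(([\nabla_X,\nabla_Y]-\nabla_{[X,Y]})Z,W)$ and $\Rc(X,Y)=R(e_i,X,Y,e_i)$. For a 3-form, $H^2_{ij}=H_{ikl}H_{jkl}$.
\item Inner products are full contractions, also on forms. Thus $|H|^2=H_{ijk}H_{ijk}$ and $|\eta|^2=2|\eta|^2_{\mathbb C}$. We set $(\cdot,\cdot)_f=\int_M\langle\cdot,\cdot\rangle e^{-f}dV_g$, with norm $\|\cdot\|_f$.
\item We write $(\divg_f\sigma)_{j\cdots}=\nabla_i\sigma_{ij\cdots}-\nabla_if\,\sigma_{ij\cdots}$, and $d_f^*=-\divg_f$ on forms. For a 2-form $\xi$ and a 3-form $\psi$ we have $(\xi,d_f^*\psi)_f=\frac13(d\xi,\psi)_f$.
\item We write $\sigma\circ J=\sigma(\cdot,J\cdot)$. Symmetric 2-tensors are identified with endomorphisms by $g$. The anti-Hermitian ones are those which anticommute with $J$, and they are trace-free.
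\end{itemize}

\subsection{Bismut connections and Ricci tensors}

A 3-form $H$ defines metric connections $\nabla^\pm=\nabla\pm\frac12g^{-1}H$ with torsion $\pm H$. They give the same divergence of vector fields as $\nabla$. Whether or not $H$ is closed,
\begin{align}
\Rc^+=\Rc-\frac14H^2-\frac12d^*H. \label{ric}
\end{align}
For an almost Hermitian structure $(g,J)$, define
\begin{align}
T=d\omega(J\cdot,J\cdot,J\cdot),\qquad\theta(X)=-\frac12T(JX,e_i,Je_i),\qquad P=\Rc-\frac14T^2+\frac12\Lie_{\theta^\sharp}g. \label{P}
\end{align}
When $J$ is integrable, $T=-d^c\omega$ and $\theta$ is the Lee form. In that case $\nabla^B=\nabla+\frac12g^{-1}T$ is the unique Hermitian connection with totally skew torsion \cite{Bi}. The next lemma does not require $dT=0$. This matters because our deformation need not be pluriclosed.

\begin{lemma}[cf.\ \cite{IP} Section 3]\label{Jinv}
On every Hermitian manifold, $P(J\cdot,J\cdot)=P$.
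\end{lemma}

\begin{proof}
Let $Z\in T^{1,0}M$ and let $\{\epsilon_\alpha\}$ be a unitary frame, so that $\theta(Z)=\sum_\alpha T(\bar\epsilon_\alpha,\epsilon_\alpha,Z)$. Apply the first Bianchi identity
\begin{align*}
\sum_{\rm cyclic}R^B(X_1,X_2)X_3=\sum_{\rm cyclic}\Big((\nabla^B_{X_1}T)(X_2,X_3)+T(T(X_1,X_2),X_3)\Big)
\end{align*}
to $(\epsilon_\alpha,Z,\bar\epsilon_\alpha)$, pair with $Z$, and sum over $\alpha$. Since $R^B$ has type $(1,1)$ in its last two entries, the left side is $\sum_\alpha R^B(\epsilon_\alpha,Z,\bar\epsilon_\alpha,Z)=-\Rc^B(Z,Z)$. On the right, the terms in which $Z$ enters one 3-form twice vanish, and the two remaining quadratic terms cancel. What is left is $(\nabla^B_Z\theta)(Z)$. By (\ref{ric}), $P(Z,Z)=\Rc^B(Z,Z)+(\nabla^B_Z\theta)(Z)=0$. As $P$ is real and symmetric, the lemma follows.
\end{proof}

\subsection{Variations of the generalized Einstein--Hilbert functional}

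The normalized minimizer $f$ in the definition of $\lambda$ is unique and depends smoothly on $(g,H)$. On a soliton it is the potential in (\ref{soliton}). The first variation in the direction $\sigma=\dot g-\dot b$ is
\begin{align}
\dot\lambda=-(\sigma,\Rc^{H,f})_f,\qquad\Rc^{H,f}=\Rc^++\nabla^+df=\Big(\Rc-\frac14H^2+\nabla^2f\Big)-\frac12d_f^*H. \label{first}
\end{align}
For these facts see \cite{OSW} and \cite{GS} Chapters 4 and 6.

For a 2-tensor $\sigma$, put $\overline{\divg}_f\sigma=(u(\sigma),v(\sigma))$, where
\begin{equation}\label{uv}
\begin{aligned}
u(\sigma)_l&=(\nabla^+_m\sigma)_{ml}-\nabla_mf\,\sigma_{ml}=\nabla_m\sigma_{ml}-\nabla_mf\,\sigma_{ml}+\tfrac12H_{ijl}\sigma_{ij},\\
v(\sigma)_l&=(\nabla^-_m\sigma)_{lm}-\nabla_mf\,\sigma_{lm}=\nabla_m\sigma_{lm}-\nabla_mf\,\sigma_{lm}+\tfrac12H_{ijl}\sigma_{ij}.
\end{aligned}
\end{equation}
Let $\overline\nabla$ act by $\nabla^-$ on the first entry of $\sigma$ and by $\nabla^+$ on the second, and set
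\begin{align*}
Q(\sigma)=\int_M\Big(-\frac12|\overline\nabla\sigma|^2+R^+_{iklj}\sigma_{ij}\sigma_{kl}\Big)e^{-f}dV_g.
\end{align*}

\begin{theorem}[\cite{Lee1} Theorem 1.1]\label{general}
At a compact steady generalized Ricci soliton, every 2-tensor $\sigma$ satisfies
\begin{align*}
\lambda''(\sigma)=Q(\sigma)+\frac12\|u(\sigma)\|_f^2+\frac12\|v(\sigma)\|_f^2+\frac12(\sigma,\nabla^+d\phi)_f,
\end{align*}
where the function $\phi$ solves $\divg_fd\phi=\frac12\divg_f(u(\sigma)+v(\sigma))$.
\end{theorem}

We only need the case $u(\sigma)=0$. Then $(\sigma,\nabla^+\zeta)_f=-(u(\sigma),\zeta)_f=0$ for every 1-form $\zeta$, so
\begin{align}
\lambda''(\sigma)=Q(\sigma)+\frac12\|v(\sigma)\|_f^2\qquad\text{if }u(\sigma)=0. \label{A}
\end{align}
We may also differentiate (\ref{first}) along any path $(g_t,b_t)$ through the soliton with tangent $\sigma$. The change of the minimizer contributes $-(\sigma,\nabla^+d\dot f)_f=0$. Hence, with $f$ held fixed,
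\begin{align}
\lambda''(\sigma)=-\Big(\sigma,\ddt\Rc^{H_t,f}(g_t)\Big)_f\qquad\text{if }u(\sigma)=0. \label{B}
\end{align}

\subsection{The soliton vector field}

The Bismut Ricci form and scalar curvature are $\rho_B(X,Y)=\frac12R^B(X,Y,Je_i,e_i)$ and $S_B=\rho_B(e_i,Je_i)$. On a pluriclosed manifold one has the standard identity $\rho_B\circ J=\Rc^B+\nabla^B\theta$ (\cite{IP}, \cite{GS} Proposition 8.10). We use it only for the following known fact.

\begin{lemma}\label{divV}
On a compact pluriclosed steady soliton, $\divg_fV=\frac12S_B-\Lie_Vf$. If $\rho_B=0$, this function vanishes.
\end{lemma}

\begin{proof}
Since $\Rc^B=-\nabla^Bdf$, we have $\rho_B\circ J=2\nabla^BV^\flat$. The trace gives $S_B=2\divg V$, which is the first claim. If $\rho_B=0$, the symmetric and skew parts of $\nabla^BV^\flat=0$ read $\Lie_Vg=0$ and $\iota_VH=dV^\flat$. So the flow of $V$ preserves $g$ and $H$, and therefore the minimizer $f$.
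\end{proof}

\section{The second variation at pluriclosed steady solitons}

In Sections 3.1--3.4 we keep the hypotheses and notation of Theorem \ref{main}. The tensor $h=\eta\circ J$ is symmetric and anti-Hermitian. By (\ref{uv}), $u=\divg_f$ on symmetric tensors. Also $u(\sigma\circ J)=u(\sigma)\circ J$ for every $\sigma$, because $\nabla^+J=0$. Thus
\begin{align}
\gamma\circ J=h-\xi,\qquad u(h-\xi)=0,\qquad\divg_fh=0,\qquad Jh=\eta,\qquad|h|^2=2|\eta|_{\mathbb C}^2. \label{basic}
\end{align}

\subsection{Infinitesimal complex structures}

\begin{lemma}\label{local}
Near each point there is a real vector field $W$ with $\Lie_WJ=\eta$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be holomorphic coordinate fields. By the definition of torsion,
\begin{align*}
\nabla^B_XY-\nabla^B_YX=H(X,Y),\qquad\nabla^B_X(\eta Y)=[X,\eta Y]+H(X,\eta Y)+\nabla^B_{\eta Y}X.
\end{align*}
The last term has type $(1,0)$, so it pairs to zero with $Z$. Hence the two sides of (\ref{int}) differ by $g([X,\eta Y]-[Y,\eta X],Z)$, and (\ref{int}) is equivalent to $\partial_\alpha\eta_\beta^{\bar\tau}=\partial_\beta\eta_\alpha^{\bar\tau}$. By the Dolbeault lemma there are local functions $W^{\bar\tau}$ with $\eta_\alpha^{\bar\tau}=-2\sqrt{-1}\,\partial_\alpha W^{\bar\tau}$. This says that $\eta=\Lie_WJ$, where $W$ is the real vector field with $(0,1)$-part $W^{\bar\tau}\partial_{\bar\tau}$.
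\end{proof}

\subsection{Rotation of the variation}

\begin{lemma}\label{rotate}
We have $\lambda''(\gamma)=\lambda''(h-\xi)-2\|d_f^*\xi\|_f^2$.
\end{lemma}

\begin{proof}
Since $\nabla^+J=0$, the isometry $\sigma\mapsto\sigma\circ J$ commutes with $\overline\nabla$, and $R^+(\cdot,\cdot,J\cdot,J\cdot)=R^+$. Therefore $Q(h-\xi)=Q(\gamma)$. Subtracting the two lines of (\ref{uv}) and using $u(h-\xi)=0$ gives $v(h-\xi)=-2d_f^*\xi$. Now apply (\ref{A}) to $\gamma$ and to $h-\xi$.
\end{proof}

\subsection{The symmetric part}

As $h$ anticommutes with $J$, the formulas
\begin{align*}
g_t=g(e^{th}\cdot,\cdot),\qquad J_t=Je^{th}
\end{align*}
define almost Hermitian structures which all have fundamental form $\omega$ and volume form $dV_g$. Let $T_t,\theta_t,P_t$ be their tensors (\ref{P}). Then $T_t=H(e^{th}\cdot,e^{th}\cdot,e^{th}\cdot)$, and so
\begin{align}
\dot T=C. \label{Tdot}
\end{align}
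Below, the subscript $g_t$ means that all contractions and derivatives are taken with respect to $g_t$.

\begin{lemma}\label{key}
We have
\begin{align*}
\Big(h,\ddt\Big(\Rc-\frac14T_t^2+\nabla^2f\Big)_{g_t}\Big)_f=-\frac12\int_MV(|h|^2)\,e^{-f}dV_g.
\end{align*}
\end{lemma}

\begin{proof}
Near a given point, let $\varphi_t$ be the flow of the vector field in Lemma \ref{local}. Since $\dot J=Jh=\eta$, the Hermitian structures
\begin{align*}
J_t'=\varphi_t^*J,\qquad g_t'=\tfrac12\big(g_t+g_t(J_t'\cdot,J_t'\cdot)\big)
\end{align*}
agree with $(J_t,g_t)$ to first order in $t$. The tensor $P$ depends smoothly on the 2-jet of $(g,J)$, so Lemma \ref{Jinv} gives $P_t(J_t\cdot,J_t\cdot)=P_t+O(t^2)$. Differentiating, and using that $P$ is $J$-invariant, we get
\begin{align*}
\dot P-\dot P(J\cdot,J\cdot)=P(h\cdot,\cdot)+P(\cdot,h\cdot).
\end{align*}
Pair this with $h$. Since $h(J\cdot,J\cdot)=-h$, and $P=\Lie_Vg$ by (\ref{soliton}),
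\begin{align}
\langle\dot P,h\rangle=\langle\Lie_Vg,h^2\rangle. \label{Pdot}
\end{align}

Let $V_t$ be the $g_t$-dual of $\frac12(\theta_t-df)$. The tensor differentiated in the lemma is $P_t-\Lie_{V_t}g_t$, and its derivative is $\dot P-\Lie_Vh-\Lie_{\dot V}g$. We have $(h,\Lie_{\dot V}g)_f=0$ because $\divg_fh=0$. Finally,
\begin{align*}
\langle\Lie_Vh,h\rangle=\langle\nabla_Vh,h\rangle+2\nabla_iV_k\,h_{kj}h_{ij}=\frac12V(|h|^2)+\langle\Lie_Vg,h^2\rangle.
\end{align*}
Subtracting this from (\ref{Pdot}) and integrating proves the lemma.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{basic}) we may compute $\lambda''(h-\xi)$ from (\ref{B}) along the path $(g_t,b+t\xi)$. Along this path $H_t=H+t\,d\xi$.

By (\ref{Tdot}), $H_t=T_t+t(d\xi-C)+O(t^2)$. Therefore
\begin{align*}
\Big\langle h,\ddt\big(H_t^2-T_t^2\big)_{g_t}\Big\rangle=2h_{ij}H_{ikl}(d\xi-C)_{jkl}=\frac23\langle C,d\xi-C\rangle.
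\end{align*}
Together with Lemma \ref{key}, this shows that the symmetric part of $\Rc^{H_t,f}$ contributes
\begin{align*}
\frac12\int_MV(|h|^2)\,e^{-f}dV_g+\frac16(C,d\xi-C)_f
\end{align*}
to (\ref{B}). For the skew part, $d_f^*H=0$ allows us to let the inner product vary with $t$. Its contribution is
\begin{align*}
-\frac12\ddt\int_M\langle\xi,d_f^*H_t\rangle_{g_t}e^{-f}dV_g=-\frac16\ddt\int_M\langle d\xi,H_t\rangle_{g_t}e^{-f}dV_g=-\frac16(d\xi,d\xi-C)_f,
\end{align*}
where $-C$ comes from differentiating the three factors of $g_t^{-1}$. Adding the two contributions and integrating by parts, we obtain
\begin{align*}
\lambda''(h-\xi)=-\frac16\|d\xi-C\|_f^2-\int_M|\eta|_{\mathbb C}^2\,(\divg_fV)\,e^{-f}dV_g.
\end{align*}
Both assertions of the theorem now follow from Lemmas \ref{rotate} and \ref{divV}.
\end{proof}

\subsection{An unstable direction}

We construct the example from a constant generalized metric on a compact group, in the framework of \cite{SV}. It is modelled on the current-current deformations of Wess--Zumino--Witten models \cite{HS}. Bismut--Hermitian--Einstein metrics on $S^3\times S^3$ which are not Bismut-flat are known from \cite{ALL,PR}, and we do not claim that the metric below is new.

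Let $G=SU(2)\times SU(2)$. Choose a basis $x_1,x_2,x_3,y_1,y_2,y_3$ of $\mathfrak g$ adapted to the two factors, with $[x_1,x_2]=x_3$ and $[y_1,y_2]=y_3$ cyclically. Let $k$ be the bi-invariant metric making it orthonormal, and let $H_0=-k([\cdot,\cdot],\cdot)$ on left-invariant fields. Equip $TG\oplus T^*G$ with the projection $\pi$ to $TG$ and with
\begin{align*}
\langle X+\zeta,X+\zeta\rangle=\zeta(X),\qquad[X+\zeta,Y+\zeta']=[X,Y]+\Lie_X\zeta'-\iota_Yd\zeta+\iota_Y\iota_XH_0.
\end{align*}
Let $\mathfrak d=\mathfrak g\oplus\bar{\mathfrak g}$ be the sum of two copies of $\mathfrak g$, with the pairing $k\oplus(-k)$. We need two standard facts.
\begin{itemize}
\item (\cite{ABM} Section 3) The sections $a\mapsto a^L+k(a^L,\cdot)$ and $\bar a\mapsto-a^R+k(a^R,\cdot)$ identify $G\times\mathfrak d$ with $TG\oplus T^*G$. The identification preserves the pairing, and the bracket of constant sections is the bracket of $\mathfrak d$. In particular $\pi$ is a Lie algebra homomorphism from $\mathfrak d$ to vector fields which preserve the Haar measure.
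\item (\cite{Hi}, \cite{GS} Chapters 2 and 3) Let $\mathfrak d=E_+\oplus E_-$ be an orthogonal splitting into a positive and a negative definite subspace. Then $E_\pm$ are the graphs of $b\pm g$ for a 2-form $b$ and a metric $g$, and $g(\pi a,\pi a)=\pm\langle a,a\rangle$ on $E_\pm$. The connections of $(g,H=H_0+db)$ are
\begin{align}
\nabla^\pm_{\pi c}\,\pi a=\pi\big([c,a]_\pm\big),\qquad a\in E_\pm,\quad c\in E_\mp, \label{hitchin}
\end{align}
where the subscript denotes the projection to $E_\pm$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{unstable}]
Define $E_\pm$ by the orthonormal bases
\begin{align*}
E_+&:\quad x_1,\ x_2,\ y_1,\ y_2,\quad p=x_3-y_3+\bar x_3,\quad w=\tfrac1{\sqrt2}(x_3+y_3),\\
E_-&:\quad\bar x_1,\ \bar x_2,\ \bar y_1,\ \bar y_2,\ \bar y_3,\quad q=\tfrac1{\sqrt2}(x_3-y_3+2\bar x_3).
\end{align*}
We use the same letters for their images under $\pi$, which form two global $g$-orthonormal frames. Put $A_+=\frac1{\sqrt2}g(q,\cdot)$ and $A_-=g(p,\cdot)$. Then $A_+(\bar x_i)=A_-(x_i)=0$ for $i=1,2$. By (\ref{hitchin}),
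\begin{equation}\label{conn}
\begin{aligned}
\nabla^+x_1&=A_+\otimes x_2,&\qquad\nabla^+y_1&=-A_+\otimes y_2,&\qquad\nabla^-\bar x_1&=A_-\otimes\bar x_2,\\
\nabla^+x_2&=-A_+\otimes x_1,&\nabla^+y_2&=A_+\otimes y_1,&\nabla^-\bar x_2&=-A_-\otimes\bar x_1,
\end{aligned}
\end{equation}
and the other members of the $E_\pm$-frame are $\nabla^\pm$-parallel.

\emph{The Hermitian structure.} Set $Jx_1=x_2$, $Jy_1=y_2$ and $Jp=w$. The elements $x_1-\sqrt{-1}x_2$ and $y_1-\sqrt{-1}y_2$ commute and are eigenvectors of $\operatorname{ad}p$ and $\operatorname{ad}w$. So they span a subalgebra together with $p-\sqrt{-1}w$, and $J$ is integrable. In this frame of $T^{1,0}G$, the connection form of $\nabla^+$ is $\sqrt{-1}\operatorname{diag}(A_+,-A_+,0)$. Thus $\nabla^+$ is Hermitian, and it is the Bismut connection by uniqueness. Its torsion $H$ is closed, and $\rho_B=0$ because the connection form is trace-free.

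\emph{The potential.} Define $f$ by requiring $e^{-f}dV_g$ to be the Haar probability measure. For any vector fields we have $\nabla^+_XZ+[Z,X]=\nabla^-_ZX$, and hence
\begin{align*}
R^+(Z,X)Y=\nabla^+_Z(\nabla^+_XY)-\big(\nabla^+_X(\nabla^+Y)\big)(Z)-\nabla^+_{\nabla^-_ZX}Y.
\end{align*}
Taking the trace in $Z$ and adding $\nabla^+df$ gives
\begin{align*}
\Rc^{H,f}(X,Y)=\divg_f(\nabla^+_XY)-X(\divg_fY)-\tr(\nabla^+Y\circ\nabla^-X).
\end{align*}
Take $X$ in the $E_-$-frame and $Y$ in the $E_+$-frame. The first two terms vanish because $Y$ and $\nabla^+_XY$ lie in $\pi(\mathfrak d)$. The third vanishes by (\ref{conn}), since $A_+(\bar x_1)=A_+(\bar x_2)=0$. So $f$ is the soliton potential.

\emph{The variation.} Let $\gamma=\bar x_1^\flat\otimes x_1^\flat+\bar x_2^\flat\otimes x_2^\flat$, with $\flat$ taken with respect to $g$. Then
\begin{align*}
u(\gamma)^\sharp=\sum_{i=1}^2\big((\divg_f\bar x_i)x_i+\nabla^+_{\bar x_i}x_i\big)=0,\qquad v(\gamma)^\sharp=\sum_{i=1}^2\big((\divg_fx_i)\bar x_i+\nabla^-_{x_i}\bar x_i\big)=0.
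\end{align*}
By (\ref{conn}), $\overline\nabla\gamma=(A_+-A_-)\otimes(\bar x_1^\flat\otimes x_2^\flat-\bar x_2^\flat\otimes x_1^\flat)$, so
\begin{align*}
\frac12|\overline\nabla\gamma|^2=|A_+-A_-|^2=\frac32-\sqrt2\,g(p,q).
\end{align*}
Also $R^+(\cdot,\cdot)x_1=dA_+\otimes x_2$ and $[\bar x_1,\bar x_2]=\bar x_3=\sqrt2\,q-p$. Hence
\begin{align*}
R^+_{iklj}\gamma_{ij}\gamma_{kl}=2R^+(\bar x_1,\bar x_2,x_2,x_1)=-2\,dA_+(\bar x_1,\bar x_2)=2A_+(\bar x_3)=2-\sqrt2\,g(p,q).
\end{align*}
The integrand of $Q(\gamma)$ is therefore the constant $\frac12$, and (\ref{A}) gives $\lambda''(\gamma)=\frac12>0$.
\end{proof}

\end{document}
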